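\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\EE{{\mathbb E}}
\def\scrD{{\mathcal D}}
\def\scrP{{\mathcal P}}
\def\scrU{{\mathcal U}}
\def\scrX{{\mathcal X}}
\def\e{\mathrm{e}}
\def\i{\mathrm{i}}
\def\SL{\operatorname{SL}}
\def\GL{\operatorname{GL}}
\def\vol{\operatorname{vol}}
\def\dist{\operatorname{dist}}

\title{The asymptotics of Motzkin's problem on missing differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Motzkin asked for the largest density $\mu(a)$ of a set of integers in which none of the differences $a_1,\ldots,a_k$ occurs. We solve this problem asymptotically, for every $k$ and almost all $a$. Up to a quadratic error, $1-2\mu(a)$ is an isoperimetric constant of the lattice of relations among the $a_j$, and for random $a$ it has a continuous limit distribution. We also show that, for every $k\geq 4$, the classical lower bound of Cantor and Gordon is the exact answer for a positive proportion of all non-trivial $a$, and is not even asymptotically correct for another positive proportion. The proofs combine (a) sumset inequalities, which compare independent sets with hypersurfaces in a flat torus, (b) a discrete density estimate for optimal sets, and (c) the equidistribution of relation lattices together with their parity character.
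\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

Let $k\geq2$ and $a=(a_1,\ldots,a_k)\in\ZZ_{>0}^k$. Call a set $I\subset\ZZ$ {\em independent} if no two of its elements differ by one of the $a_j$. Motzkin's problem is to determine the supremum $\mu(a)$ of the upper densities of independent sets. Cantor and Gordon \cite{CG} proved that the supremum is attained by a periodic set, that one may assume $\gcd(a_1,\ldots,a_k)=1$, and that
\begin{equation}\label{CG}
\mu(a)\geq\kappa(a):=\max_{t\in\RR}\,\min_j\,\dist(ta_j,\ZZ).
\end{equation}
The right hand side is the quantity in the lonely runner conjecture. If all $a_j$ are odd then $\mu(a)=\kappa(a)=\frac12$. We therefore restrict attention to the set $\scrP$ of primitive vectors in $\ZZ_{>0}^k$ with at least one even coordinate. For $k=2$ and $a\in\scrP$ one has \cite{CG}
\begin{equation}\label{two}
1-2\mu(a)=1-2\kappa(a)=\frac1{a_1+a_2}.
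\end{equation}
For larger $k$ the value of $\mu(a)$ has been found for many special families; see \cite{Har}, \cite{Gupta}, \cite{LZ}, \cite{CGHRS}, \cite{LR}, \cite{PR} and the survey \cite{Liu}. As far as we know, these families all have density zero in $\scrP$ when $k\geq4$. This paper is concerned with the remaining, typical, vectors.

\begin{thm}\label{thmLimit}
Let $k\geq3$, and let $\scrD\subset\RR_{>0}^k$ be a bounded set of positive volume whose boundary is a null set. There is a continuous non-increasing function $\Psi_\scrD:\RR_{\geq0}\to[0,1]$, equal to $1$ at zero and tending to $0$ at infinity, such that for all $R\geq0$
\begin{equation}
\lim_{T\to\infty}\frac{\#\big\{a\in\scrP\cap T\scrD:\ T^{1/(k-1)}\big(1-2\mu(a)\big)>R\big\}}{\#(\scrP\cap T\scrD)}=\Psi_\scrD(R).
\end{equation}
\end{thm}

It was known that $\kappa(a)$, and hence $\mu(a)$, tends to $\frac12$ for random $a$ \cite{Cz}. Limit laws of a similar shape hold for Frobenius numbers \cite{Marklof} and for diameters of circulant graphs \cite{MS}, both of which are governed by covering radii. The density $\mu(a)$ turns out to be governed by an isoperimetric problem.

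To describe it, define a {\em signed lattice} to be a discrete subgroup $\Lambda\subset\RR^k$, of any rank, together with a homomorphism $\chi:\Lambda\to\{\pm1\}$. A function $f:\RR^k\to\RR$ is {\em twisted} if $f(x+\lambda)=\chi(\lambda)f(x)$ for all $\lambda\in\Lambda$. Put
\begin{equation}\label{hdef}
h(\Lambda,\chi)=\inf_f\ \frac{\int_{\RR^k/\Lambda}\|\nabla f(x)\|_\infty\,dx}{2\int_{\RR^k/\Lambda}|f(x)|\,dx},
\end{equation}
where $f$ runs over the non-zero twisted Lipschitz functions with compact support modulo $\Lambda$. This is a sup-norm version of the Cheeger constant of a signed or magnetic Laplacian \cite{LLPP}. Subgroups of $\ZZ^k$ carry the parity character $\chi_0(x)=(-1)^{x_1+\cdots+x_k}$, and we write $h(\Lambda)$ for $h(\Lambda,\chi_0)$. The relation lattice of $a$ is
\begin{equation}
\Lambda_a=\{x\in\ZZ^k:\ a\cdot x=0\}.
\end{equation}

\begin{thm}\label{thmFormula}
There is an absolute constant $C$ such that, for all $k\geq2$ and all $a\in\scrP$,
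\begin{equation}\label{formula}
\big|1-2\mu(a)-h(\Lambda_a)\big|\leq C\,k\,h(\Lambda_a)^2 .
\end{equation}
\end{thm}

For typical $a$ of size $T$, the constant $h(\Lambda_a)$ has order $T^{-1/(k-1)}$. Thus \eqref{formula} is an asymptotic formula for $1-2\mu(a)$ with a power saving, valid for almost all $a$. It gives no information when $h(\Lambda_a)$ is of order $1/k$ or larger, and we do not obtain an exact formula for every $a$. The function $\Psi_\scrD$ is the tail distribution of $h$ for a random signed lattice, cf.~\eqref{Psi}.

Relation lattices were brought into Motzkin's problem in \cite{CCRS}, \cite{CCC}, where the case of rank one is solved. For $k=2$ we have $h(\Lambda_a)=1/(a_1+a_2)$ by Lemma \ref{lemBasic} below, in agreement with \eqref{two}.

Much of the literature concerns the question of when equality holds in \eqref{CG}. It is known to fail for certain special families with $k\geq4$ \cite{Har}, \cite{LZ}. We show that neither equality nor its failure is exceptional. Let $\beta_n$ be the value at $0$ of the density of a sum of $n$ independent random variables uniform on $[-\frac12,\frac12]$. Then $\beta_n\leq\beta_3=\frac34$ for $n\geq3$, and $\beta_n\sim\sqrt{6/(\pi n)}$.

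\begin{thm}\label{thmCG}
Let $k\geq4$, and choose $a$ uniformly at random from $\scrP\cap[1,T]^k$. As $T\to\infty$:
\begin{enumerate}
\item[(i)] The probability that $\mu(a)=\kappa(a)$ has positive lower limit.
\item[(ii)] For every $r<1/\beta_{k-1}$, the probability that $1-2\kappa(a)>r\,(1-2\mu(a))$ has positive lower limit. In particular this holds for the event $\mu(a)>\kappa(a)$.
\item[(iii)] The probability that $1-2\kappa(a)\leq\frac87\sqrt k\,(1-2\mu(a))$ tends to one.
\end{enumerate}
\end{thm}

By (ii), the order $\sqrt k$ in (iii) is best possible. Part (i) comes from an explicit criterion, Theorem \ref{thmExact}, which solves Motzkin's problem exactly on a set of positive lower density.

Our method also applies to circulant graphs. Let $\mu_N(a)$ be the largest density of a subset of $\ZZ/N\ZZ$ in which no two elements differ by one of the $a_j$.

\begin{thm}\label{thmCirc}
Let $k\geq2$. Choose $(a,N)$ uniformly among the primitive vectors in $\ZZ^{k+1}$ with $0<a_1,\ldots,a_k<N\leq T$, excluding the bipartite case in which $N$ is even and all $a_j$ are odd. As $T\to\infty$, the variable $N^{1/k}(1-2\mu_N(a))$ converges in distribution to $h(\Lambda,\chi)$, where $\Lambda$ is a Haar-random lattice of covolume one in $\RR^k$ and $\chi$ is uniform among its $2^k-1$ non-trivial sign characters.
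\end{thm}

The paper is organized as follows. Theorem \ref{thmFormula} is proved in Section \ref{secIso}. Section \ref{secEqui} refines the known equidistribution of the lattices $\Lambda_a$ so as to keep track of the parity character, and Section \ref{secLimit} deduces Theorems \ref{thmLimit} and \ref{thmCirc}. In Section \ref{secFlat} we identify \eqref{CG} with the use of flat interfaces in \eqref{hdef}, and prove parts (ii) and (iii) of Theorem \ref{thmCG}. Part (i) needs a separate, discrete argument, which is given in Section \ref{secExact}.

\section{Isoperimetric interpretation}\label{secIso}

We write $e_1,\ldots,e_k$ for the standard basis, treat vectors as rows, and put $\Lambda^+=\ker\chi$. A companion of $h$ is
\begin{equation}\label{deltadef}
\delta(\Lambda,\chi)=\min\big\{\|w\|_\infty:\ w\in\RR^k,\ \e^{\pi\i\, w\cdot\lambda}=\chi(\lambda)\text{ for all }\lambda\in\Lambda\big\}.
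\end{equation}
When a linear map is applied to a signed lattice, the character is transported with it and keeps its name.

\begin{lem}\label{lemBasic}
Let $(\Lambda,\chi)$ be a signed lattice with $\chi$ non-trivial.
\begin{enumerate}
\item[(i)] For $g\in\GL(k,\RR)$ we have $h(\Lambda g,\chi)\leq\|g^{-1}\|\,h(\Lambda,\chi)$, where $\|\cdot\|$ is the operator norm for $\|\cdot\|_1$. In particular $h(\Lambda g,\chi)$ is continuous in $g$, and $h(t\Lambda,\chi)=t^{-1}h(\Lambda,\chi)$ for $t>0$. The same holds for $\delta$.
\item[(ii)] If $\Lambda'\supset\Lambda$ is a lattice of rank $k$ and $\chi'$ extends $\chi$, then $h(\Lambda,\chi)\leq h(\Lambda',\chi')$.
\item[(iii)] If $\chi(\lambda)=-1$, then $\|\lambda\|_1^{-1}\leq h(\Lambda,\chi)\leq\delta(\Lambda,\chi)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), compose $f$, or the linear form $x\mapsto w\cdot x$, with $g^{-1}$.

Part (ii) is clear if $\Lambda$ has rank $k$. Otherwise let $p$ be the orthogonal projection onto $\Lambda^\perp$. Given a test function $f$ for $\Lambda'$, consider $f(x)\eta(p(x)/R)$, where $\eta\geq0$ is a smooth bump function. The integrals of $|f|$ and $\|\nabla f\|_\infty$ over the compact fibres of $\RR^k/\Lambda\to\Lambda^\perp$ are periodic under the lattice $p(\Lambda')$, and the gradient of the cutoff is $O(1/R)$. So the quotient \eqref{hdef} tends to that of $f$ as $R\to\infty$.

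The lower bound in (iii) follows by integrating
\[
2|f(x)|=|f(x+\lambda)-f(x)|\leq\|\lambda\|_1\int_0^1\|\nabla f(x+t\lambda)\|_\infty\,dt .
\]
For the upper bound we make a general observation. Let $F$ be Lipschitz and twisted for a signed lattice $(\Lambda',\chi')$ of rank $k$. Suppose that $\|\nabla F\|_\infty=\gamma$ almost everywhere, and that the distribution of $F$ on the torus $\RR^k/\Lambda'^+$ has a density which is continuous at $0$, with value $\beta$ there. Truncating $F/\epsilon$ to $[-1,1]$ and letting $\epsilon\to0$ gives
\begin{equation}\label{trunc}
h(\Lambda',\chi')\leq\gamma\beta.
\end{equation}
Now let $w$ attain \eqref{deltadef}. As $w$ is not orthogonal to $\Lambda$, the hyperplane $w^\perp$ contains a complement of the span of $\Lambda$. Add to $\Lambda$ a lattice in this complement, with trivial character, to obtain $(\Lambda',\chi')$. The function
\begin{equation}\label{theta}
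\theta(s)=\tfrac12-\dist(s,2\ZZ)
\end{equation}
satisfies $\theta(s+1)=-\theta(s)$, has slope $\pm1$, and is uniformly distributed on $[-\frac12,\frac12]$. Apply \eqref{trunc} to $F(x)=\theta(w\cdot x)$, and use (ii).
\end{proof}

We shall need the following lemma of Petridis \cite{Petridis}. For a finite set $S$, the symbol $mS$ denotes the $m$-fold sumset.

\begin{lem}\label{lemPet}
Let $A,S$ be finite non-empty subsets of an abelian group. Suppose that $|A+S|=K|A|$ and that $|A'+S|\geq K|A'|$ for all $A'\subset A$. Then $|A+Y+S|\leq K|A+Y|$ for every finite set $Y$. In particular $|A+mS|\leq K^m|A|$ for all $m\geq1$.
\end{lem}

Theorem \ref{thmFormula} will follow from its analogue for finite groups.

\begin{thm}\label{thmFinite}
Let $G$ be a finite abelian group generated by non-zero elements $a_1,\ldots,a_k$, $k\geq2$, and assume that $\chi_0$ is non-trivial on $\Lambda=\{x\in\ZZ^k:\sum_jx_ja_j=0\}$. Let $\mu|G|$ be the size of a largest independent set in the Cayley graph of $G$ with generators $\pm a_j$. Then, with an absolute constant $C$,
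\begin{equation}
|1-2\mu-h(\Lambda)|\leq Ck\,h(\Lambda)^2 .
\end{equation}
\end{thm}

\begin{proof}
{\bf Step 0: The double cover.} Put
\[
h=h(\Lambda),\qquad\rho=1-2\mu,\qquad K=\frac{1-\mu}{\mu}=\frac{1+\rho}{1-\rho},\qquad S=\{\pm e_1,\ldots,\pm e_k\}.
\]
We work in the torus $\TT=\RR^k/\Lambda^+$, with Haar probability measure $\vol$. Let $\tau\in\TT$ be the class of $\Lambda\setminus\Lambda^+$. It has order two, and twisted functions are the functions on $\TT$ with $f(x+\tau)=-f(x)$.

Let $G_0\subset\TT$ be the image of $\ker\chi_0\subset\ZZ^k$. The map $x\mapsto\sum_jx_ja_j$ is a bijection onto $G$ from $G_0$, and also from the coset $G_0+\tau$, which contains the image of $S$. Call a finite set $A\subset\TT$ {\em free} if
\[
(A+S)\cap(A+\tau)=\emptyset .
\]
The free subsets $A$ of $G_0$ correspond to the independent subsets $X$ of $G$, and $|A+S|$ is the number of neighbours of $X$. We claim that
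\begin{equation}\label{expand}
|A+S|\geq K|A|\qquad\text{for every free }A\subset\TT .
\end{equation}
The parts of $A$ in different cosets of $G_0$ have disjoint sums with $S$, so we may assume $A\subset G_0$. We then use a standard averaging argument, cf.~\cite{AC}. Let $\overline X$ be the union of $X$ and its neighbours, and let $I$ be a largest independent set. For each $g\in G$ the set $(I\setminus(\overline X+g))\cup(X+g)$ is independent, so $|I\cap(\overline X+g)|\geq|X|$. The average over $g$ gives $\mu|\overline X|\geq|X|$, which is \eqref{expand}.

{\bf Step 1: From a function to a free set.} Suppose $h<H<\frac14$. Choose a test function $f$ whose quotient \eqref{hdef} is less than $H$, and let $u=\max(f,0)$. By symmetry $\int_\TT\|\nabla u\|_\infty<2H\int_\TT u$. Put
\[
S_m=\{0,\pm e_1/m,\ldots,\pm e_k/m\},\qquad u_m(x)=\max_{s\in S_m}u(x+s).
\]
The functions $m(u_m-u)$ are uniformly bounded and converge almost everywhere to $\|\nabla u\|_\infty$. Hence $\int u_m<(1+2H/m)\int u$ for some integer $m\geq1$. The same inequality then holds for the sums over some coset of the finite group $m^{-1}\ZZ^k/\Lambda^+$. Writing these sums as integrals over level sets, we find $t>0$ such that the set $E_0$ of points of this coset with $u>t$ satisfies
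\[
|E_0+S_m|<(1+2H/m)|E_0| .
\]
Let $E\subset E_0$ be a non-empty subset minimizing $|E+S_m|/|E|$. Since $mS_m\supset S\cup\{0\}$, Lemma \ref{lemPet} gives
\begin{equation}
|E\cup(E+S)|\leq(1+\eta)|E|,\qquad\eta=\e^{2H}-1<1 .
\end{equation}

As $f>0$ on $E$, the sets $E$ and $E+\tau$ are disjoint. Thus $U=(E+S)\cap(E+\tau)$ has at most $\eta|E|$ elements. Let $A=E\setminus(U+\tau)$, so that $|A|=|E|-|U|\geq(1-\eta)|E|$. If $x\in E$ and $x+s\in E+\tau$ for some $s\in S$, then $x+\tau\in U$. Therefore $A+S$ is disjoint from $E+\tau$. It follows that $A$ is free and that
\[
|A+S|\leq|E+S|-|U|\leq|A|+\eta|E|\leq\frac{|A|}{1-\eta}.
\]
By \eqref{expand} we get $K\leq(1-\eta)^{-1}$, that is, $\rho\leq\eta/(2-\eta)$. Letting $H\to h$ yields
\begin{equation}\label{upper}
\rho\leq h+O(h^2).
\end{equation}
This is also trivially true for $h\geq\frac14$.

{\bf Step 2: Thicken an optimal set.} Now let $A\subset G_0$ correspond to a largest independent set $I$. Every vertex outside $I$ has a neighbour in $I$, so $|A+S|=K|A|$. By \eqref{expand}, Lemma \ref{lemPet} applies to $A$. We use it in each coset of the finite group $\ZZ^k/\Lambda^+$ and integrate over the cosets, to obtain
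\begin{equation}\label{contPet}
\vol(A+Y+S)\leq K\vol(A+Y)\qquad\text{for compact }Y\subset\TT .
\end{equation}

Let $B_t\subset\RR^k$ be the closed $\ell^1$-ball of radius $t$ about $0$, and let $F_t=A+B_t\subset\TT$. We have $B_{k+1}=B_k+S$. Indeed, take $x\in B_{k+1}$ and a coordinate $x_j$ of largest modulus, say $x_j\geq0$. If $x_j\geq1$ then $\|x-e_j\|_1=\|x\|_1-1$. If not, all coordinates of $x-e_j$ have modulus at most one. So \eqref{contPet} gives
\begin{equation}\label{F1}
\vol(F_{k+1})\leq K\vol(F_k).
\end{equation}

The box $P=[-1,1)\times[-\frac12,\frac12)^{k-1}\subset B_k$ is a fundamental domain for $\ker\chi_0$, and its image in $\TT$ has volume $1/|G|$. Every vector in $B_{2k}\cap\ker\chi_0$ is a sum of $2k$ elements of $S$. Hence $F_k\subset A+(2k)S+P$, and Lemma \ref{lemPet} shows that
\begin{equation}\label{F2}
\vol(F_k)\leq K^{2k}\mu .
\end{equation}

Finally, every point of $\TT$ is within $\ell^1$-distance $k/2$ of an integer point, and every integer point is within distance one of $A\cup(A+\tau)$. Since $k\geq2$,
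\begin{equation}\label{F3}
F_k\cup(F_k+\tau)=\TT .
\end{equation}

{\bf Step 3: From the thickened set to a function.} Let $u(x)$ be the truncation of $k+1-\dist_1(x,A)$ to $[0,1]$, where $\dist_1$ is the $\ell^1$-distance. Then $\|\nabla u\|_\infty\leq1$, and $\nabla u$ vanishes almost everywhere outside $F_{k+1}\setminus F_k$. By \eqref{F1} and \eqref{F2},
\[
\int_\TT\|\nabla u\|_\infty\leq(K-1)K^{2k}\mu=\rho K^{2k}.
\]
The function $f(x)=u(x)-u(x+\tau)$ is twisted. By \eqref{F3} it equals $1$ outside $F_{k+1}+\tau$ and $-1$ outside $F_{k+1}$. As $\mu\leq\frac12$, this gives $\int_\TT|f|\geq2-K^{2k+1}$. If $\rho\leq1/(20k)$, then $K^{2k+1}=1+O(k\rho)$ and $K^{2k+1}<\frac32$, so
\begin{equation}\label{lower}
h\leq\frac{\rho K^{2k}}{2-K^{2k+1}}=\rho+O(k\rho^2).
\end{equation}

{\bf Step 4: Conclusion.} If $\rho\geq h$, use \eqref{upper}. If $\rho<h\leq1/(20k)$, use \eqref{lower}. In the remaining case $0<h-\rho\leq h\leq20kh^2$. All implied constants above are absolute.
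\end{proof}

\begin{proof}[Proof of Theorem \ref{thmFormula}]
For $N>\|a\|_\infty$, apply Theorem \ref{thmFinite} to $G=\ZZ/N\ZZ$, whose relation lattice is
\begin{equation}
\Lambda_{a,N}=\{x\in\ZZ^k:\ a\cdot x\equiv0\bmod N\}.
\end{equation}
It remains to let $N\to\infty$.

An independent set modulo $N$ lifts to $\ZZ$. Conversely, the part of an independent subset of $\ZZ$ in any $N-\|a\|_\infty$ consecutive integers is independent modulo $N$. Hence $\mu_N(a)\to\mu(a)$.

By Lemma \ref{lemBasic} (ii), $h(\Lambda_a)\leq h(\Lambda_{a,N})$. Choose $b\in\ZZ^k$ with $a\cdot b=1$, so that $\Lambda_{a,N}=\Lambda_a\oplus\ZZ Nb$. A test function $f$ for $\Lambda_a$ is supported in $|a\cdot x|<N/2$ once $N$ is large. Then $\sum_{m\in\ZZ}\chi_0(mNb)f(x+mNb)$ is a test function for $\Lambda_{a,N}$ with the same quotient. Hence $h(\Lambda_{a,N})\to h(\Lambda_a)$.
\end{proof}

\section{Equidistribution of signed lattices}\label{secEqui}

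In this section $d\geq3$, and $\Lambda_a=\ZZ^d\cap a^\perp$ for primitive $a\in\ZZ^d$. This lattice has covolume $\|a\|_2$ in $a^\perp$.

Let $\scrX_0$ be the space of pairs $(y,\Lambda)$, where $y\in\RR^d\setminus\{0\}$ and $\Lambda$ is a lattice in $y^\perp$ of covolume $\|y\|_2$. The fibre over $y$ carries a unique $\SL(y^\perp)$-invariant probability measure $\nu_y^0$. The following is Marklof's extension \cite[Appendix A, Theorem 10]{Marklof} of a theorem of Schmidt \cite{Schmidt}. In \cite{Marklof} the fibres are identified with each other by a piecewise continuous choice of frame; we state the result without coordinates.

\begin{thm}\label{thmKnown}
Let $\scrD\subset\RR^d$ be bounded with boundary of measure zero, and let $\varphi:\scrX_0\to\RR$ be bounded and continuous. Then
\begin{equation}
\lim_{T\to\infty}\frac1{T^d}\sum_{\substack{a\in T\scrD\\ a\ \mathrm{primitive}}}\varphi\Big(\frac aT,\,T^{-1/(d-1)}\Lambda_a\Big)=\frac1{\zeta(d)}\int_\scrD\int\varphi\,d\nu_y^0\,dy .
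\end{equation}
\end{thm}

Let $\scrX$ be the space of triples $(y,\Lambda,\chi)$ with $(y,\Lambda)\in\scrX_0$ and $\chi$ a non-trivial sign character of $\Lambda$. It is a covering of $\scrX_0$ of degree $2^{d-1}-1$. Let $\nu_y$ be the lift of $\nu_y^0$ in which $\chi$ is uniformly distributed, and put $d\nu=d\nu_y\,dy$. The group $\SL(d,\RR)$ acts on $\scrX$ by
\[
(y,\Lambda,\chi)g=(y\,{}^{\mathrm t}g^{-1},\Lambda g,\chi).
\]
This action preserves $\nu$. It is transitive, because $\SL(d-1,\ZZ)$ is transitive on the non-trivial sign characters of $\ZZ^{d-1}$. Its stabilizers are non-compact, since they contain the shears that fix $y^\perp$ pointwise.

Fix $c\in\ZZ^d\setminus2\ZZ^d$ and put $\chi^c(x)=(-1)^{c\cdot x}$. For primitive $a$, the restriction of $\chi^c$ to $\Lambda_a$ is trivial precisely when $a\equiv c\bmod2$.

\begin{thm}\label{thmEqui}
Let $\scrD$ be as in Theorem \ref{thmKnown}, and let $\varphi:\scrX\to\RR$ be bounded and continuous. Then
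\begin{equation}\label{equi}
\lim_{T\to\infty}\frac1{T^d}\sum_{\substack{a\in T\scrD\ \mathrm{primitive}\\ a\not\equiv c\bmod2}}\varphi\Big(\frac aT,\,T^{-1/(d-1)}\Lambda_a,\,\chi^c\Big)=\frac{2^d-2}{(2^d-1)\zeta(d)}\int_\scrD\int\varphi\,d\nu_y\,dy .
\end{equation}
\end{thm}

\begin{proof}
Let $m_T$ be the measure on $\scrX$ which gives mass $T^{-d}$ to the point $(a/T,T^{-1/(d-1)}\Lambda_a,\chi^c)$ for each primitive $a\not\equiv c\bmod2$. It is invariant under the lattice
\[
\Gamma(2)=\{\gamma\in\SL(d,\ZZ):\gamma\equiv1\bmod2\}.
\]
Its projection to $\scrX_0$ is dominated by the counting measure of Theorem \ref{thmKnown}. Since the covering is finite, every sequence $T\to\infty$ has a subsequence along which $m_T$ converges vaguely, and along which the restrictions to $\{y\in\scrD\}$ are tight. The limit $m_\infty$ projects to a measure bounded by $\zeta(d)^{-1}d\nu^0_y\,dy$. So $m_\infty$ has a density with respect to $\nu$, and this density is $\Gamma(2)$-invariant.

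By Moore's ergodicity theorem \cite[Section 2.2]{Zimmer}, a lattice in $\SL(d,\RR)$ acts ergodically on the quotient of $\SL(d,\RR)$ by any closed non-compact subgroup. The density is therefore constant. By tightness, the constant is the asymptotic density of the primitive vectors $a\not\equiv c\bmod2$ in $\ZZ^d$, which is the factor in \eqref{equi}. The limit is thus independent of the subsequence. As the boundary of $\{y\in\scrD\}$ is $\nu$-null, \eqref{equi} follows.
\end{proof}

\begin{remark}\label{remOpen}
Take $d=k$ and $c=(1,\ldots,1)$, so that $\chi^c=\chi_0$. Let $\scrU\subset\scrX$ be an open set containing a point with $y\in[0,1]^k$. The projection to $y$ is an open map, so $\scrU$ meets $\{y\in(0,1)^k\}$ in a non-empty open set, which has positive $\nu$-measure. By Theorem \ref{thmEqui}, the proportion of $a\in\scrP\cap[1,T]^k$ with $(a/T,T^{-1/(k-1)}\Lambda_a,\chi_0)\in\scrU$ has positive lower limit.
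\end{remark}

\section{The limit distributions}\label{secLimit}

\begin{proof}[Proof of Theorem \ref{thmLimit}]
Take $d=k$ and $c=(1,\ldots,1)$. By Lemma \ref{lemBasic}, $h$ is a positive continuous function on $\scrX$, and
\[
T^{1/(k-1)}h(\Lambda_a)=h\big(T^{-1/(k-1)}\Lambda_a,\chi_0\big).
\]
For $a$ uniform in $\scrP\cap T\scrD$, Theorem \ref{thmEqui} shows that this variable converges in distribution. The limit law is supported on $(0,\infty)$ and has tail
\begin{equation}\label{Psi}
\Psi_\scrD(R)=\frac1{\vol(\scrD)}\int_\scrD\nu_y\big(\{(\Lambda,\chi):h(\Lambda,\chi)>R\}\big)\,dy .
\end{equation}
In particular $T^{1/(k-1)}h(\Lambda_a)^2\to0$ in probability. By Theorem \ref{thmFormula}, the variable $T^{1/(k-1)}(1-2\mu(a))$ has the same limit law.

It remains to exclude atoms. The map $(y,\Lambda,\chi)\mapsto(t^{k-1}y,t\Lambda,\chi)$ multiplies $\nu$ by a constant and divides $h$ by $t$. If one of the disjoint sets $\{h=R\}$, $R>0$, had positive measure, then all of them would. This is impossible, since $\nu$ is $\sigma$-finite.
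\end{proof}

\begin{proof}[Proof of Theorem \ref{thmCirc}]
Take $d=k+1$, $c=(1,\ldots,1,0)$ and $\scrD=\{0<y_1,\ldots,y_k<y_d\leq1\}$. Let $p:\RR^d\to\RR^k$ delete the last coordinate. For $y\in\scrD$ it maps $y^\perp$ isomorphically onto $\RR^k$ and multiplies volumes by $y_d/\|y\|_2$. Hence the continuous map
\[
(y,\Lambda,\chi)\mapsto\big(y_d^{-1/k}p(\Lambda),\chi\big)
\]
sends each $\nu_y$ to the law described in the theorem. It sends the point attached to $(a,N)$ in \eqref{equi} to $(N^{-1/k}\Lambda_{a,N},\chi_0)$. So $N^{1/k}h(\Lambda_{a,N})$ has the asserted limit, and Theorem \ref{thmFinite} allows us to replace $h(\Lambda_{a,N})$ by $1-2\mu_N(a)$ as before.
\end{proof}

\section{Flat and curved interfaces}\label{secFlat}

Let $a\in\scrP$. A vector $w$ is admissible in \eqref{deltadef} for $(\Lambda_a,\chi_0)$ if and only if $\frac12((1,\ldots,1)-w)$ takes integer values on $\Lambda_a$, that is, lies in $\RR a+\ZZ^k$. Since $\min_{n\in\ZZ}|1-2(s+n)|=1-2\dist(s,\ZZ)$, we find
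\begin{equation}\label{kappa}
1-2\kappa(a)=\delta(\Lambda_a,\chi_0).
\end{equation}
Thus \eqref{CG} corresponds to the inequality $h\leq\delta$, which we obtained from test functions that change sign across parallel hyperplanes. The next lemma bounds the gain from using other interfaces. It is a Buser inequality, and the proof is the heat kernel argument of Ledoux \cite{Ledoux}; see \cite{ELMP} for magnetic Laplacians.

\begin{lem}\label{lemBuser}
Every signed lattice in $\RR^k$ with $\chi$ non-trivial satisfies
\begin{equation}
\delta(\Lambda,\chi)\leq\frac{4\sqrt k}{\pi^{3/2}(1-\e^{-1})}\,h(\Lambda,\chi).
\end{equation}
\end{lem}

\begin{proof}
Let $f$ be a test function and $u=\operatorname{sgn}(f)|f|^{1/2}$. All integrals are over $\RR^k/\Lambda^+$. Since $u$ is twisted, its Fourier transform is supported on characters $\e^{\pi\i\,w\cdot x}$ with $w$ admissible in \eqref{deltadef}, so that $\|w\|_2\geq\delta=\delta(\Lambda,\chi)$. Let $Z$ be a standard Gaussian vector in $\RR^k$ and $s=\sqrt2/(\pi\delta)$. For admissible $w$ we have $\EE\,\e^{\pi\i s\,w\cdot Z}\leq\e^{-1}$, and Plancherel's theorem gives
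\[
\EE\int|u(x+sZ)-u(x)|^2dx\geq2(1-\e^{-1})\int|f| .
\]
On the other hand $|u(x)-u(x')|^2\leq2|f(x)-f(x')|$, so the left hand side is at most
\[
2s\,\EE\int|Z\cdot\nabla f|=2s\sqrt{2/\pi}\int\|\nabla f\|_2\leq2s\sqrt{2k/\pi}\int\|\nabla f\|_\infty .
\]
Compare the two bounds and take the infimum over $f$.
\end{proof}

A gain of order $\sqrt k$ does occur. The test function below is a majority vote among $k-1$ flat ones, an idea familiar from K\v r\'\i\v z's construction \cite{Kriz}.

\begin{lem}\label{lemMaj}
Let $k\geq4$,
\[
\Lambda=\{\lambda\in\ZZ^{k-1}\times\{0\}:\ \lambda_1\equiv\cdots\equiv\lambda_{k-1}\bmod2\},\qquad\chi(\lambda)=(-1)^{\lambda_1}.
\]
Then $\delta(\Lambda,\chi)=1$ and $h(\Lambda,\chi)\leq\beta_{k-1}$.
\end{lem}

\begin{proof}
A vector $w$ is admissible if and only if $w_1,\ldots,w_{k-1}$ are integers with odd sum. So $\delta=1$. With $\theta$ as in \eqref{theta}, the function $F(x)=\theta(x_1)+\cdots+\theta(x_{k-1})$ is twisted for $\Lambda'=\Lambda\oplus\ZZ e_k$, where $\chi'(e_k)=1$. It satisfies $\|\nabla F\|_\infty=1$ almost everywhere, and its summands are independent and uniform on $[-\frac12,\frac12]$. Now apply \eqref{trunc} and Lemma \ref{lemBasic} (ii).
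\end{proof}

\begin{proof}[Proof of Theorem \ref{thmCG} (ii), (iii)]
We saw in Section \ref{secLimit} that $h(\Lambda_a)\to0$ in probability. By Theorem \ref{thmFormula}, $(1-2\mu(a))/h(\Lambda_a)\to1$ in probability. Part (iii) now follows from \eqref{kappa} and Lemma \ref{lemBuser}, because $4\pi^{-3/2}(1-\e^{-1})^{-1}=1.136\ldots<\frac87$.

For (ii), fix $r<r'<1/\beta_{k-1}$. The ratio $\delta/h$ is continuous on $\scrX$ and invariant under dilations of the lattice. So the set $\scrU=\{\delta/h>r'\}$ is open, and by Lemma \ref{lemMaj} it contains a point with $y=e_k$. Remark \ref{remOpen} and \eqref{kappa} complete the proof.
\end{proof}

\section{Exact values}\label{secExact}

In this section $B(z,r)$ is the set of $x\in\ZZ^k$ with $\|x-z\|_1\leq r$. We view $\ZZ^k$ as a graph with edges $\{x,x+e_j\}$. Given an independent set $J$ in this graph, call an edge {\em vacant} if neither end lies in $J$, and put
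\begin{equation}
\sigma(x)=\chi_0(x)\big(2\cdot1_J(x)-1\big)\in\{\pm1\}.
\end{equation}
An edge is vacant precisely when $\sigma$ takes different values at its ends. We say that $J$ is {\em optimal} in a ball if no independent set which agrees with $J$ outside the ball has more points inside it. The following lemma is modelled on the density estimate for minimal surfaces.

\begin{lem}\label{lemDens}
There are $c_0,r_0>0$, depending only on $k$, with the following property. Suppose $r\geq r_0$, $J$ is optimal in $B(z,r)$, and $\sigma$ is not constant on $B(z,1)$. Then, for each $i$, the ball $B(z,r)$ contains at least $c_0r^{k-1}$ vacant edges parallel to $e_i$.
\end{lem}

\begin{proof}
A translation changes $\sigma$ at most by an overall sign, so let $z=0$. Implied constants depend only on $k$.

We first show that both values of $\sigma$ are frequent. Fix $s\in\{\pm1\}$. For integers $1\leq t\leq r$ with $(-1)^t=s$, put
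\[
W_t=\{x\in B(0,t):\sigma(x)=s\}\neq\emptyset .
\]
Inside $B(0,t)$, the symmetric difference $J\triangle W_t$ consists of the points with $\chi_0=-s$. These have norm at most $t-1$, so $J\triangle W_t$ is independent. Optimality gives $|W_t\setminus J|\leq|W_t\cap J|$.

Every edge inside $W_t$ joins $W_t\setminus J$ to $W_t\cap J$, and all degrees equal $2k$. Hence at least half of the edges leaving $W_t$ start in $W_t\cap J$. Such an edge is not vacant, so it must leave $B(0,t)$. For $t\geq3$ the number of edges leaving $W_t$ is therefore at most $4k(|W_t|-|W_{t-2}|)$. By the Loomis--Whitney inequality it is at least $2k|W_t|^{1-1/k}$. Concavity of the $k$th root now gives
\[
|W_t|^{1/k}-|W_{t-2}|^{1/k}\geq\frac1{2k},
\]
and so $|W_t|\gg t^k$.

It follows that each value of $\sigma$ is taken $\gg r^k$ times in the cube $Q=\{x\in\ZZ^k:\|x\|_\infty\leq r/(4k)\}$. Join each ordered pair of points of $Q$ by the path that adjusts the coordinates one after another. Each edge lies on $O(r^{k+1})$ of these paths, and $\gg r^{2k}$ of the paths contain a vacant edge. Hence $Q$ contains $\gg r^{k-1}$ vacant edges.

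It remains to compare directions. Fix a smooth $\phi:\RR^k\to[0,1]$ which equals $1$ for $\|x\|_1\leq\frac14$ and $0$ for $\|x\|_1\geq\frac12$. Put
\[
V_j=\sum_{x\in\ZZ^k}\phi(x/r)\big(2-2\cdot1_J(x)-1_J(x+e_j)-1_J(x-e_j)\big).
\]
The bracket counts the vacant edges at $x$ parallel to $e_j$, so $\sum_jV_j\gg r^{k-1}$. Moreover
\[
V_j-V_i=\sum_{x\in J}\Big(\phi\big(\tfrac{x+e_i}r\big)+\phi\big(\tfrac{x-e_i}r\big)-\phi\big(\tfrac{x+e_j}r\big)-\phi\big(\tfrac{x-e_j}r\big)\Big)=O(r^{k-2})
\]
by Taylor's theorem. Thus $V_i\gg r^{k-1}$ for each $i$ once $r$ is large.
\end{proof}

\begin{thm}\label{thmExact}
For $k\geq3$ and $M\geq1$ there is $\epsilon=\epsilon(k,M)>0$ such that the following holds. Let $a\in\scrP$, and let $b_1,\ldots,b_{k-1}$ be a basis of $\Lambda_a$ with
\[
\chi_0(b_1)=\cdots=\chi_0(b_{k-2})=1,\qquad\chi_0(b_{k-1})=-1 .
\]
Let $\ell$ be the least $\ell^1$-norm of a non-zero vector of $\Lambda_a$, and let $L$ be the $\ell^1$-distance from $b_{k-1}$ to $V=\RR b_1+\cdots+\RR b_{k-2}$. If $\ell>1/\epsilon$ and
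\begin{equation}\label{shape}
\|b_1\|_1+\cdots+\|b_{k-2}\|_1<M\ell,\qquad\ell<\epsilon L,
\end{equation}
then
\begin{equation}
\mu(a)=\kappa(a)=\frac12-\frac1{2L}.
\end{equation}
\end{thm}

\begin{proof}
{\bf Step 0: Preparations.} We take $\epsilon\leq\frac1{10}$ so small that $r=\lfloor\ell/3\rfloor\geq r_0$. By duality, the least sup-norm of a vector $w\in V^\perp$ with $w\cdot b_{k-1}=1$ is $1/L$. Fix a minimizer $w$. It is admissible in \eqref{deltadef}, so by \eqref{CG} and \eqref{kappa}
\[
\rho:=1-2\mu(a)\leq1-2\kappa(a)\leq1/L .
\]
We have to show that $\rho\geq1/L$. Adding a multiple of the positive vector $a$ to $w$ cannot decrease its norm, so both $1/L$ and $-1/L$ occur among the coordinates of $w$. Choose $i\neq j$ with
\begin{equation}\label{ij}
w_i=-w_j=\pm1/L,\qquad a_i\leq a_j,
\end{equation}
and put $q=a_i+a_j$.

Let $I\subset\ZZ$ be a periodic independent set of density $\mu(a)$, and let $J=\{x\in\ZZ^k:a\cdot x\in I\}$. Then $J$ is independent in $\ZZ^k$, and $\sigma(x+\lambda)=\chi_0(\lambda)\sigma(x)$ for $\lambda\in\Lambda_a$. Furthermore $J$ is optimal in every ball of radius $r$. Indeed, $x\mapsto a\cdot x$ is injective on balls of radius $r+1$, so an improvement of $J$ would give a finite modification of $I$ which is independent and gains a point. Repeating it at widely spaced multiples of the period would increase the density.

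{\bf Step 1: Intervals of length $q$.} For $m\in\ZZ$ put
\[
X_m=q-2\,|I\cap[m,m+q)| .
\]
This sequence is periodic with mean $q\rho$. Consider the permutation of the integers in $[m,m+q)$ given by
\begin{equation}\label{perm}
n\mapsto n+a_i\quad(n<m+a_j),\qquad n\mapsto n-a_j\quad(n\geq m+a_j).
\end{equation}
A point and its image never both lie in $I$. So $X_m$ is the number of $n$ for which neither $n$ nor its image lies in $I$. In particular $X_m\geq0$.

Call $m$ {\em good} if there is $z\in\ZZ^k$ with $a\cdot z\in[m,m+q)$ such that $\sigma$ is constant on $B(z,M\ell)$, and {\em bad} otherwise. This property is periodic in $m$.

{\bf Step 2: Good intervals.} We claim that
\begin{equation}\label{good}
X_m\geq q/L\qquad\text{if $m$ is good.}
\end{equation}
Let $z$ be as in the definition. Suppose $x\in\ZZ^k$ and $p\in\ZZ$ satisfy
\begin{equation}\label{band}
a\cdot x\in[m,m+q),\qquad|w\cdot(x-z)-p|\leq1/L .
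\end{equation}
Then $y=x-z-pb_{k-1}$ satisfies $|a\cdot y|\leq2\|a\|_\infty$ and $|w\cdot y|\leq1/L$. Changing one coordinate of $y$ by at most $2$, we reach a point $y'\in a^\perp$ with $|w\cdot y'|\leq3/L$. This point is within $\ell^1$-distance $3$ of $V$. By \eqref{shape}, every point of $V$ is within $M\ell/2$ of $\ZZ b_1+\cdots+\ZZ b_{k-2}$. So $y$ is within $5+M\ell/2\leq M\ell$ of this lattice, on which $\chi_0$ is trivial. We conclude that \eqref{band} implies $\sigma(x)=(-1)^p\sigma(z)$.

Now follow a cycle of \eqref{perm} indefinitely, and lift it to a path in $\ZZ^k$ with steps $e_i$ and $-e_j$. Along this path $a\cdot x$ stays in $[m,m+q)$. By \eqref{ij}, $w\cdot x$ runs through an arithmetic progression with difference $\pm1/L$. The path therefore visits the sets \eqref{band} for consecutive values of $p$ in turn, and $\sigma$ changes sign with frequency at least $1/L$. So at least a fraction $1/L$ of the steps of each cycle are vacant. Summing over the cycles gives \eqref{good}.

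{\bf Step 3: Bad intervals.} Let $Y=B(0,2M\ell)$. We claim that, for $\epsilon$ small enough,
\begin{equation}\label{bad}
\frac1{|Y|}\sum_{y\in Y}X_{m+a\cdot y}\geq2q/L\qquad\text{if $m$ is bad.}
\end{equation}
Put $\xi(n)=1$ if $n,n+a_i\notin I$, and $\xi(n)=0$ otherwise. For every $m'\in\ZZ$, the sum of $\xi$ over $[m',m'+a_j)$ is at most $X_{m'}$. Since $a_i\leq a_j$, it follows that
\begin{equation}\label{xi}
\sum_{m'\leq n<m'+q}\xi(n)\leq X_{m'}+X_{m'+a_i}.
\end{equation}

Let $m$ be bad, let $n\in[m,m+q)$, and choose $z\in\ZZ^k$ with $a\cdot z=n$. There is $z'\in B(z,M\ell)$ such that $\sigma$ is not constant on $B(z',1)$. Lemma \ref{lemDens}, applied at $z'$, gives
\[
\sum_{y\in B(0,M\ell+r)}\xi(n+a\cdot y)\geq c_0r^{k-1}.
\]
Sum over $n$ and use \eqref{xi}. As $M\ell+r+1\leq2M\ell$, we obtain
\[
2\sum_{y\in Y}X_{m+a\cdot y}\geq c_0r^{k-1}q .
\]
Since $|Y|\leq(5M\ell)^k$, the left hand side of \eqref{bad} is at least $c_1q/\ell$ with $c_1=c_1(k,M)>0$. By \eqref{shape}, the claim holds if $\epsilon\leq c_1/2$.

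{\bf Step 4: Conclusion.} Let $X_m^+=\max(X_m-q/L,0)$, and let $\omega$ be the density of the bad integers. By \eqref{bad}, the average of $X^+_{m+a\cdot y}$ over $y\in Y$ is at least $q/L$ for bad $m$. It is non-negative for all $m$, so the mean of $X_m^+$ is at least $\omega q/L$.

By \eqref{good}, $X_m-q/L=X_m^+$ for good $m$. For bad $m$ we have $X_m-q/L\geq X_m^+-q/L$, because $X_m\geq0$. Taking means over $m$ gives
\[
q\rho-q/L\geq\omega q/L-\omega q/L=0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmCG} (i)]
Fix $y\in(0,1)^k$ and a basis $b_1,\ldots,b_{k-2},v$ of $y^\perp$. Consider the lattice with basis $b_1,\ldots,b_{k-2}$ and $b_{k-1}=tv$, with the character that is $-1$ on the last basis vector only. For large $t$ its minimum $\ell$ does not depend on $t$, while $L$ is proportional to $t$. We may therefore choose first $M$ and then $t$ so that \eqref{shape} holds with $\epsilon=\epsilon(k,M)$.

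The conditions \eqref{shape} are invariant under dilation, so we may rescale the lattice to obtain a point of $\scrX$ over $y$. They persist on an open neighbourhood $\scrU$ of this point, on which $\ell$ is bounded away from zero. If $(a/T,T^{-1/(k-1)}\Lambda_a,\chi_0)\in\scrU$ and $T$ is large, then $\Lambda_a$ satisfies all hypotheses of Theorem \ref{thmExact}. By Remark \ref{remOpen} this happens for a positive proportion of $a$.
\end{proof}

\end{document}
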